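\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\alt}{\operatorname{alt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[Oscillation theorems for Wronskians of oscillatory systems]{Sharp oscillation theorems for Wronskians of oscillatory systems, with an application to arbitrary orthogonal polynomials}
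\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garc\'ia-Ferrero and G\'omez-Ullate showed that, under a non-degeneracy condition, the number of zeros of a Wronskian of eigenfunctions of Schr\"odinger's equation is the alternating sum of the associated partition. We solve the counting problem without the differential equation and without non-degeneracy, for every biorthogonal pair of Markov sequences. If $\mu_1<\dots<\mu_r$ are the positive parts of odd multiplicity, the possible numbers of zeros are exactly the non-negative integers between $\mu_r-(\mu_1+\dots+\mu_{r-1})$ and $\mu_1+\dots+\mu_r$ with the parity of these bounds. The bounds apply to eigenfunctions of extended totally positive kernels and to arbitrary orthogonal polynomials. We also settle the conjecture that the alternating sum formula holds for arbitrary orthogonal polynomials: it is true for the partitions with $r\le1$ and false for every other partition.
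\end{abstract}
\maketitle

\section{Introduction and main results}

Consider a sequence $\varphi_0,\varphi_1,\dots$ of real smooth functions on an interval $(a,b)$, which may be unbounded. To a set of indices $K=\{k_1<\dots<k_\ell\}$ we attach the partition $\lambda=(\lambda_1\le\dots\le\lambda_\ell)$ and the Wronskian given by
\[
\lambda_j=k_j-j+1,\qquad \varphi_\lambda=\Wr[\varphi_{k_1},\dots,\varphi_{k_\ell}].
\]
We write $|\lambda|=\sum_j\lambda_j$, and $N(f)$ for the number of zeros of $f$ in $(a,b)$ counted with multiplicity. This paper determines what can be said about $N(\varphi_\lambda)$ when the $\varphi_n$ oscillate like the eigenfunctions of a Sturm--Liouville problem.

The model case is that of the Dirichlet eigenfunctions of $-\varphi''+V\varphi=E\varphi$, with a smooth potential and discrete spectrum $E_0<E_1<\cdots$. The zeros of $\varphi_\lambda$ are then the singularities of a Darboux--Crum transform of $V$ \cite{Crum}. By the work of Krein \cite{Krein} and Adler \cite{Adler}, there are none precisely when every positive part of $\lambda$ has even multiplicity. Following \cite{GG}, call the sequence \emph{non-degenerate} if, for every $K$ and all distinct $m,n\notin K$, no two of the Wronskians indexed by $K$, $K\cup\{m\}$ and $K\cup\{n\}$ share a zero in $(a,b)$. The main theorem of that paper is the following.

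\begin{thm}[Garc\'ia-Ferrero and G\'omez-Ullate]\label{thm:GG}
For a non-degenerate sequence of Schr\"odinger eigenfunctions, the zeros of $\varphi_\lambda$ in $(a,b)$ are simple and their number is
\begin{equation}\label{eq:alt}
\alt(\lambda)=\sum_{j=1}^\ell(-1)^{\ell-j}\lambda_j .
\end{equation}
\end{thm}

The proof depends on the second order equation, but some cases of the formula do not. For polynomials orthogonal with respect to any positive measure, Karlin and Szeg\H{o} \cite{KS} proved that $\Wr[P_n,\dots,P_{n+\ell-1}]$ has no real zeros if $\ell$ is even and $n$ simple real zeros if $\ell$ is odd. Dur\'an \cite{Duran} conjectured that the Wronskians of Krein and Adler have no real zeros for any measure. Conjecture~1.1 of \cite{GG} goes further. It asserts that \eqref{eq:alt} counts the zeros of $P_\lambda$ in the support, for every partition and every non-degenerate sequence of polynomials orthogonal with respect to a positive weight on an interval.

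We work in a class that contains both eigenfunctions and orthogonal polynomials.

\begin{definition}\label{def:osc}
A finite or infinite sequence $u_0,u_1,\dots$ of smooth functions on $(a,b)$ is a \emph{Markov sequence} if none of the Wronskians $\Wr[u_0,\dots,u_n]$ vanishes in $(a,b)$. It is \emph{normalized} if they are all positive, which can be arranged by changes of sign. A Markov sequence $(\varphi_n)$ is an \emph{oscillatory system} if there is a Markov sequence $(\psi_n)$ with the same indices, called its dual, such that all products $\varphi_m\psi_n$ are integrable and
\[
\int_a^b\varphi_m\psi_n\,dx=0\qquad(m\ne n).
\]
\end{definition}

Schr\"odinger eigenfunctions form an oscillatory system with $\psi_n=\varphi_n$. So do the eigenfunctions of an integral operator on a compact interval with a smooth, extended totally positive kernel, the $\psi_n$ being the eigenfunctions of the transposed kernel \cite{GK,Karlin}. So does every finite initial segment of a sequence of orthogonal polynomials (Lemma~\ref{lem:weight}).

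Throughout the paper,
\[
\mu=(\mu_1<\dots<\mu_r)
\]
is the list of the \emph{positive parts that occur an odd number of times} in $\lambda$. If $r=0$ we set $\mu_r=0$. Note that $\alt(\lambda)=\alt(\mu)$.

\begin{thm}[Main theorem]\label{thm:main}
For every oscillatory system and every partition $\lambda$, the number $N=N(\varphi_\lambda)$ satisfies
\begin{equation}\label{eq:range}
\mu_r-\sum_{j<r}\mu_j\ \le\ N\ \le\ \mu_r+\sum_{j<r}\mu_j,\qquad N\equiv|\lambda|\pmod 2 .
\end{equation}
Conversely, for every $\lambda$ and every integer $N\ge0$ satisfying \eqref{eq:range}, there is a finite oscillatory system for which $\varphi_\lambda$ has exactly $N$ zeros, all of them simple.
\end{thm}

\begin{remark}
The bounds coincide exactly when $r\le1$, and then they equal $\alt(\lambda)$. This covers the index sets of Karlin and Szeg\H{o} and those in Dur\'an's conjecture. When $r\ge2$, Theorem~\ref{thm:GG} says that the second order equation and non-degeneracy select one value in \eqref{eq:range}, and Theorem~\ref{thm:main} lists the values that occur without them. For instance, for $\lambda=(1,2,3)$ the alternating sum is $2$, while the possible values are $0,2,4,6$.
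\end{remark}

Our second result decides Conjecture~1.1 of \cite{GG} for each partition.

\begin{thm}\label{thm:OP}
Let $\lambda$ be a partition.
\begin{enumerate}
\item[i)] Let $(P_n)$ be orthogonal with respect to a positive measure with finite moments, whose support is infinite and lies in the closure of $(a,b)$. Then $N(P_\lambda)$ satisfies \eqref{eq:range}. If $r\le1$, then $P_\lambda$ has exactly $\alt(\lambda)$ zeros in $(a,b)$, and they are simple.
\item[ii)] If $r\ge2$, there is a positive continuous weight on a compact interval whose orthogonal polynomials are non-degenerate, and for which $P_\lambda$ has at least $\alt(\lambda)+2$ simple zeros inside that interval.
\end{enumerate}
\end{thm}

The hardest part of Theorem~\ref{thm:main} is the lower bound. It comes from the following extension of Rolle's theorem. The \emph{degree} of a nonzero linear combination of a Markov sequence $(u_n)$ is the largest index that occurs in it.

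\begin{thm}\label{thm:Rolle}
Let $f_1,\dots,f_p$ be linear combinations of a Markov sequence, of degrees $k_1<\dots<k_p$, and let $d=\sum_j(k_j-j+1)$. If a smooth function $f$ has at least $z$ sign changes in $(a,b)$, then
\[
N\bigl(\Wr[f_1,\dots,f_p,f]\bigr)\ge z-p-d .
\]
\end{thm}

The case $d=0$ is P\'olya's theorem for disconjugate operators \cite{Polya}; see \cite{NY} for a survey of Rolle-type results. For $d>0$ the operator $f\mapsto\Wr[f_1,\dots,f_p,f]$ may have singular points and oscillating solutions.

Section~\ref{sec:Markov} proves Theorem~\ref{thm:Rolle}, Section~\ref{sec:osc} proves Theorem~\ref{thm:main}, and Section~\ref{sec:OP} proves Theorem~\ref{thm:OP}.

\section{Zeros of Wronskians in the span of a Markov sequence}\label{sec:Markov}

We use the identity $\Wr[hf_1,\dots,hf_m]=h^m\Wr[f_1,\dots,f_m]$ and, where $W=\Wr[v_1,\dots,v_k]\neq0$,
\begin{equation}\label{eq:Wid}
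\Wr[v_1,\dots,v_k,f_1,\dots,f_m]=W\cdot\Wr[Lf_1,\dots,Lf_m],\qquad Lf=\frac{\Wr[v_1,\dots,v_k,f]}{W}.
\end{equation}
We also use three standard facts about a Markov sequence \cite{KSt}. A combination of degree $m$ has at most $m$ zeros, counted with multiplicity. Any $m$ distinct points are the zeros of such a combination. Finally, after a triangular change of basis the sequence has the form
\begin{equation}\label{eq:iterated}
u_j(x)=w_0(x)\int_\alpha^xw_1(x_1)\int_\alpha^{x_1}\cdots\int_\alpha^{x_{j-1}}w_j(x_j)\,dx_j\cdots dx_1
\end{equation}
with smooth $w_j>0$ and any fixed $\alpha\in(a,b)$, and every sequence of this form is Markov.

In this section $C$ is the span of a Markov sequence $u_0,\dots,u_{n-1}$. For each $t\in(a,b)$, the jet $(f(t),\dots,f^{(n-1)}(t))$ gives linear coordinates on $C$. We denote by $\ord_tf$ the order of vanishing of $f$ at $t$, and put
\[
E_e(t)=\{f\in C:\ord_tf\ge e\}.
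\]
If the nonzero elements of a $k$-dimensional subspace $U\subset C$ have degrees $\delta_1<\dots<\delta_k$, we put $d(U)=\sum_j(\delta_j-j+1)$. This is the dimension of the Schubert cell of $U$, that is, of its orbit under the group $B\subset\GL(C)$ of degree-preserving maps. Let
\[
\cN(U)=\{M\in\operatorname{End}(C):MC\subset U,\ MU=0\}.
\]
This space has dimension $k(n-k)$. It is the annihilator of $\{A:AU\subset U\}$ under the pairing $\tr(MA)$.

\subsection{A transversality property}
We begin with a deformation lemma. It is a variant of the classical principle that disconjugacy can be lost only at the ends of the interval (compare \cite{Sherman}).

Fix $\alpha=t_0<t_1<\dots<t_{q+1}=\beta$. A \emph{piecewise system} is a family $v_0,\dots,v_{n-1}$ of functions, smooth on each $[t_i,t_{i+1}]$, such that the Wronskian of every subfamily is continuous on $[\alpha,\beta]$ and the full Wronskian is positive. We call it \emph{positive} if all $W_j=\Wr[v_0,\dots,v_j]$ are positive on $[\alpha,\beta]$. If $v_0>0$, the quotients $v_j/v_0$ are $C^1$. By \eqref{eq:Wid}, the \emph{derived system} $(v_j/v_0)'$, $j\ge1$, is then a piecewise system, and it is positive if the original one is. Rolle's theorem and induction show that a nontrivial combination of a positive system has at most $n-1$ distinct zeros.

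\begin{lem}\label{lem:deform}
Let a piecewise system depend continuously on $s\in\Rset$, in the $C^\infty$ topology of each piece. Suppose that it is positive for $s=0$, and that all $W_j$ are positive at $\alpha$ and $\beta$ for every $s$. Then it is positive for every $s$.
\end{lem}

\begin{proof}
Positivity is an open condition. It therefore suffices to show that if a piecewise system $(v_j)$ is the limit of positive systems $(v_j^\nu)$, then all its $W_j$ are positive in $(\alpha,\beta)$. We use induction on $n$, the case $n=1$ being trivial.

Suppose that $v_0(t)=0$ at an interior point $t$. On a short interval $[t-\eta,t]$ the span of the $v_j$ has a Markov basis. Hence some $f=\sum c_jv_j$ has $n-1$ simple zeros in $(t-\eta,t)$ and $f(t)\ne0$. Choose $t'>t$ with $v_0(t')\ne0$, and put $h_\nu=\sum c_jv_j^\nu/v_0^\nu$. For large $\nu$ the function $h_\nu$ has $n-1$ zeros to the left of $t$, and $|h_\nu(t)|>|h_\nu(t')|$. So $h_\nu'$ has $n-2$ zeros between those zeros, and one more between the last of them and $t'$. This is impossible for a nontrivial combination of a positive system of $n-1$ functions.

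Thus $v_0>0$ in $(\alpha,\beta)$, and the induction hypothesis applies to the derived systems on every compact subinterval.
\end{proof}

The next proposition says that Schubert cells of osculating flags meet transversally at real points. For polynomials, transversality theorems of this kind are due to Mukhin, Tarasov and Varchenko \cite{MTV}.

\begin{prop}\label{prop:trans}
Let $U\subset C$ be a subspace, let $t_1<\dots<t_q$ lie in $(a,b)$, and let $M_1,\dots,M_q,M_\infty\in\cN(U)$ have sum zero. Suppose that $M_iE_e(t_i)\subset E_{e+1}(t_i)$ for all $i$ and $e$, and that $M_\infty$ strictly lowers the degree. Then all these maps are zero.
\end{prop}

\begin{proof}
Normalize $(u_j)$ and choose $\alpha<t_1$ and $\beta>t_q$ in $(a,b)$. Put $R_i=M_1+\dots+M_i$, so that $R_0=0$ and $R_q=-M_\infty$. For $f\in C$ and $s\in\Rset$, let $f^s$ be the function equal to $(1+sR_i)f$ on $[t_i,t_{i+1}]$.

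Any product of two elements of $\cN(U)$ is zero. Hence
\[
\det(1+sR_i)=1,\qquad 1+sR_i=(1+sM_i)(1+sR_{i-1}).
\]
In the jet coordinates at $t_i$, the map $1+sM_i$ is lower triangular with unit diagonal, so it changes no Wronskian at $t_i$. Therefore $(u_j^s)$ is a piecewise system. Its initial Wronskians at $\alpha$ and $\beta$ do not depend on $s$, because $R_0=0$ and $R_q$ lowers the degree. By Lemma~\ref{lem:deform}, $f^s$ has at most $n-1$ zeros for all $s$ and all $f\ne0$.

Suppose that some $R_i\neq0$. The elements of $C$ with $n-1$ zeros in $(\alpha,t_1)$ span $C$, since they include a Lagrange basis. So one of them, $f$, has $(R_if)(x)\neq0$ for some $x\in(t_i,t_{i+1})$. For a suitable $s$, the point $x$ is an $n$-th zero of $f^s$, a contradiction.
\end{proof}

\begin{cor}\label{cor:upper}
The Wronskian $W$ of a basis of $U\subset C$ satisfies $N(W)\le d(U)$.
\end{cor}

\begin{proof}
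Let $e_1<\dots<e_k$ be the orders at $t$ of the nonzero elements of $U$. Then $\ord_tW=\sum_j(e_j-j+1)$. Choose a basis of $C$ with orders $0,\dots,n-1$ at $t$ that contains a basis of $U$. In this basis one sees that the elements of $\cN(U)$ that raise the order at $t$ form a space of dimension $\ord_tW$. In the same way, those that lower the degree form a space of dimension $k(n-k)-d(U)$. By Proposition~\ref{prop:trans} the sum of all these subspaces of $\cN(U)$ is direct.
\end{proof}

Corollary~\ref{cor:upper} is a form of the Grassmann convexity inequality conjectured by B.~and M.~Shapiro \cite{ShSh}. Saldanha, Shapiro and Shapiro proved that inequality for $k=2$ and $k=n-2$ \cite{SSS1}, and a weaker bound in general \cite{SSS2}. We use it only as a tool, and include the proof because we have no reference for general $k$.

\subsection{The extension of Rolle's theorem}
Let $\Gr$ be the manifold of oriented $k$-dimensional subspaces of $C$, and let $\cE=\{(U,y):U\in\Gr,\ y\in U\setminus\{0\}\}$. Fix distinct points $\tau_1,\dots,\tau_q\in(a,b)$ and integers $0\le e_j\le k$. Put $E_j=E_{e_j}(\tau_j)$, and let $G_j$ be the identity component of the stabilizer of $E_j$ in $\GL(C)$. Consider
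\[
\cM=\Bigl\{(U,y_1,\dots,y_q):(U,y_j)\in\cE,\ \sum_jy_j=0\Bigr\}
\]
and the map $\Theta:\cM\times G_1\times\dots\times G_q\times B\to\cE^q\times\Gr$ given by
\[
\Theta(U,y_1,\dots,y_q;\gamma_1,\dots,\gamma_q,\gamma)=\bigl((\gamma_1U,\gamma_1y_1),\dots,(\gamma_qU,\gamma_qy_q),\gamma U\bigr).
\]

\begin{lem}\label{lem:subm}
Let $(U,y_1,\dots,y_q)\in\cM$ satisfy $y_j\in E_j$ for all $j$. Then $\Theta$ is a submersion at this point, with all group elements equal to the identity. Moreover,
\begin{equation}\label{eq:count}
\sum_j(k-e_j)\ge k-d(U).
\end{equation}
\end{lem}

\begin{proof}
Every tangent vector to $\cE$ or $\Gr$ is induced by some $A\in\operatorname{End}(C)$, so covectors can be written as $A\mapsto\tr(MA)$. At $U\in\Gr$ they are given by the maps $M_\infty\in\cN(U)$. At $(U,y_j)\in\cE$ they annihilate $\{A:AU\subset U,\ Ay_j=0\}$. They are therefore given by maps $M_j$ such that $M_jC\subset U$ and $M_jf=\sigma_j(f)y_j$ for $f\in U$, where $\sigma_j$ is a linear form on $U$.

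Suppose that $(M_1,\dots,M_q,M_\infty)$ annihilates the image of $d\Theta$. We use four kinds of variations.
\begin{enumerate}
\item[i)] Varying $\gamma_j$ gives $M_j\in\cN(E_j)$. In particular, $M_j$ raises the order at $\tau_j$.
\item[ii)] Varying $\gamma$ shows that $M_\infty$ strictly lowers the degree.
\item[iii)] The action of $\GL(C)$ on $\cM$ gives $M_1+\dots+M_q+M_\infty=0$.
\item[iv)] Varying the $y_j$ inside $U$, with sum zero, shows that all $\sigma_j$ equal one form $\sigma$.
\end{enumerate}
Let $U'=\ker\sigma\subset U$. All the maps vanish on $U'$. If $f\in U\cap E_j$, then $0=M_jf=\sigma(f)y_j$, so $f\in U'$. Hence $M_jC\subset U\cap E_j\subset U'$, and by iii) also $M_\infty C\subset U'$. Thus all the maps lie in $\cN(U')$, and they vanish by Proposition~\ref{prop:trans}. So $d\Theta$ is onto.

The $G_j$-orbit of $(U,y_j)$ lies in the submanifold $\{y\in E_j\}$ of $\cE$, which has codimension $e_j$. The $B$-orbit of $U$ has codimension $k(n-k)-d(U)$. Surjectivity therefore requires
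\[
k(n-k)+(q-1)k=\dim\cM\ge\sum_je_j+k(n-k)-d(U),
\]
which is \eqref{eq:count}.
\end{proof}

Let $v=(v_1,\dots,v_k)$ be a basis of $U$, with Wronskian $W$. Define $H_x\in U$ by
\[
H_x(y)=\det\bigl(v(x),v'(x),\dots,v^{(k-2)}(x),v(y)\bigr).
\]
It vanishes to order at least $k-1$ at $x$, and its derivative of order $k-1$ there is $W(x)$. Up to a positive factor, it depends only on the oriented space $U$. If $F$ is smooth and $W(x)\ne0$, let $F_x\in U$ be the element whose derivatives of orders $0,\dots,k-1$ at $x$ agree with those of $F$. Then
\begin{equation}\label{eq:osc}
\frac{d}{dx}F_x=\frac{\Wr[v_1,\dots,v_k,F](x)}{W(x)^2}\,H_x .
\end{equation}
Indeed, differentiating the interpolation conditions shows that both sides are elements of $U$ with the same derivatives of orders $0,\dots,k-1$ at $x$.

\begin{proof}[Proof of Theorem \ref{thm:Rolle}]
We may assume $p\ge1$. Put $W=\Wr[f_1,\dots,f_p]$ and $g=\Wr[f_1,\dots,f_p,f]$, and suppose that
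\begin{equation}\label{eq:contra}
N_0:=N(g)<z-p-d.
\end{equation}
We derive a linear relation from this assumption and carry it over to polynomials, where it cannot hold.

\emph{Step 1: reductions.} Choose $[\alpha,\beta]\subset(a,b)$ with $z$ sign changes of $f$ in its interior, and with $Wg\ne0$ at $\alpha$ and $\beta$. We work on a neighbourhood of this interval.

We may assume that the zeros of $W$ in $[\alpha,\beta]$ are simple. To see this, take $u_{k_j}=f_j$ and add to each $f_j$ a small polynomial of degree at most $p$. The sequence remains Markov, and $g$ still has at most $N_0$ zeros in $[\alpha,\beta]$. For each $x$, the equations $W(x)=W'(x)=0$ say that two maximal minors of a $(p+1)\times p$ matrix of derivatives vanish. This is a condition of codimension two on the perturbation, so almost every perturbation avoids it for all $x$.

For every nonzero polynomial $Q$ of degree less than $z$, the product $Qf$ is positive somewhere in $(\alpha,\beta)$. Hence $\int_\alpha^\beta e^{Qf}dx$ attains a minimum on the space of polynomials of degree less than $z$. At the minimum, the weight $w=e^{Qf}$ satisfies $\int_\alpha^\beta x^iwf\,dx=0$ for $i<z$. So there is a function $F$ with $F^{(z)}=wf$ that vanishes to order at least $z$ at both $\alpha$ and $\beta$.

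The functions $1,x,\dots,x^{z-1}$, followed by $z$-fold primitives of $wu_0,\dots,wu_{k_p}$, form a Markov sequence. From now on $C$ is its span. Let $U$ be spanned by $1,\dots,x^{z-1}$ and the primitives of the $wf_j$. Then
\[
k=\dim U=z+p,\qquad d(U)=d .
\]
The Wronskians of this basis, without and with $F$, are positive multiples of $W$ and $g$. We keep the same letters for them.

\emph{Step 2: a linear relation.} Let $Y$ be the sum of $U\cap E_z(\alpha)$, of $U\cap E_z(\beta)$, and of the spaces $U\cap E_k(t)$ over the zeros $t$ of $W$ in $[\alpha,\beta]$. By Cramer's rule, at such a zero $F_x$ has at most a simple pole, with residue in $U\cap E_k(t)$. So the class of $F_x$ in $U/Y$ is smooth on $[\alpha,\beta]$, and it vanishes at both ends. By \eqref{eq:osc},
\[
\int_\alpha^\beta\Bigl(\frac{g(x)}{W(x)^2}H_x\bmod Y\Bigr)dx=0 .
\]
The mean of a vector-valued function lies in the convex hull of its values on any set of full measure. We thus obtain distinct points $\tau_j\in[\alpha,\beta]$ and vectors $y_j\in U\cap E_{e_j}(\tau_j)$, not all zero, with $\sum_jy_j=0$. The indices are of three types:
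\begin{enumerate}
\item[] Type I: $\tau_j\in(\alpha,\beta)$, $e_j=k-1$, and $y_j$ is a positive multiple of $\epsilon_jH_{\tau_j}\ne0$, where $\epsilon_j=\sgn g(\tau_j)=\pm1$.
\item[] Type II: $\tau_j\in(\alpha,\beta)$ and $e_j=k$.
\item[] Type III: $\tau_j\in\{\alpha,\beta\}$ and $e_j=z$.
\end{enumerate}

\emph{Step 3: deformation to polynomials.} Keep $\tau_j$, $e_j$ and $\epsilon_j$ fixed. Write a basis of $C$ in the form \eqref{eq:iterated}, and replace each $w_i$ by $(1-s)w_i+s$ for $0\le s\le1$. We identify the resulting spaces by means of these bases. For $s=1$ the space consists of polynomials, and the degree is the usual one.

For $j$ of type I, let $\Omega_j\subset\cE$ be the set of pairs $(U,y)$ such that $y$ is a positive multiple of $\epsilon_jH_{\tau_j}\neq0$. For the other types, let $\Omega_j$ be the set of pairs with $y\in E_j$. In the jet coordinates at $\tau_j$, neither $\Omega_j$ nor $G_j$ depends on $s$. Moreover $\Omega_j$ is $G_j$-invariant. For type I this holds because replacing the basis $v$ by $\gamma v$ replaces $H_{\tau_j}$ by $\gamma H_{\tau_j}$ times the determinant of $\gamma$ on $C/E_j$, which is positive.

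A \emph{configuration} at $s$ consists of $U\in\Gr$ with $d(U)\le d$ and of vectors $y_j\in U$, not all zero, such that $\sum_jy_j=0$ and $(U,y_j)\in\overline{\Omega_j}$ whenever $y_j\ne0$. Step 2 gives a configuration at $s=0$.

The set of $s$ that admit a configuration is closed, because $\{U:d(U)\le d\}$ is compact and we may scale to $\sum_j|y_j|^2=1$. It is also open. Indeed, discard the indices with $y_j=0$, and write the $j$-th component of $\Theta$ in the jet coordinates at $\tau_j$. This map depends smoothly on $s$ and is a submersion by Lemma~\ref{lem:subm}. So its value is also attained for all nearby $s$. By invariance under $G_j$ and $B$, any preimage gives a configuration.

Hence there is a configuration at $s=1$. We discard its zero vectors and apply Lemma~\ref{lem:subm} once more. Since a submersion is open, we may assume that $(U,y_j)\in\Omega_j$ for all the remaining $j$.

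\emph{Step 4: the polynomial case.} For an oriented basis $v$ of this new space $U$, write
\[
\Wr[v_1,\dots,v_k,y]=\sum_{i=0}^ka_iy^{(i)} .
\]
Here $a_k$ is the Wronskian of $v$, and $\deg a_i\le d-k+i$. Choose a polynomial $\rho_0$ of degree at most $N_0$ that has the sign of $g$ wherever $g\ne0$ in $[\alpha,\beta]$, and put $\rho=(x-\alpha)^p(\beta-x)^p\rho_0$. By \eqref{eq:contra}, $\deg\rho<k-d$, so $(a_i\rho)^{(i)}=0$ for all $i$. Consequently the expression
\[
\Lambda(y)=\sum_{0\le m<i\le k}(-1)^{i-1-m}(a_i\rho)^{(i-1-m)}y^{(m)}
\]
has derivative $\rho\sum_ia_iy^{(i)}$. It is thus constant for $y\in U$, and defines a linear form on $U$.

We compute $\Lambda(y_j)$ at $\tau_j$. For type II it is zero. For type III only the terms with $m\ge z$ remain. In them $i-1-m<p$, so they vanish too. For type I it is a positive multiple of $\epsilon_j\rho(\tau_j)a_k(\tau_j)^2$, and $\epsilon_j\rho(\tau_j)>0$.

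Since $\sum_j\Lambda(y_j)=0$, we get $a_k(\tau_j)=0$ for every $j$ of type I, which means that $y_j\in E_k(\tau_j)$. We may now apply \eqref{eq:count} with $e_j=k$ at all interior points and $e_j=z$ at the endpoints. It gives $2p\ge k-d$, that is, $z-p-d\le0$. This contradicts \eqref{eq:contra}.
\end{proof}

\section{Zeros of Wronskians of oscillatory systems}\label{sec:osc}

We first show that oscillatory systems are preserved by the transformations of Crum and of Krein and Adler, even though there is no differential equation. This reduces $\lambda$ to $\mu$. Note that Definition~\ref{def:osc} is symmetric in $(\varphi_n)$ and $(\psi_n)$.

\begin{lem}\label{lem:Sturm}
In an oscillatory system, a nontrivial combination of $\varphi_m,\dots,\varphi_n$ has at least $m$ sign changes and at most $n$ zeros with multiplicity. In particular, $\varphi_n$ has exactly $n$ zeros, all simple, and $\Wr[\varphi_n,\varphi_{n+1}]$ has none.
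\end{lem}

\begin{proof}
If the combination had $m'<m$ sign changes, we could choose a combination of $\psi_0,\dots,\psi_{m'}$ with exactly these zeros. The product would have nonzero integral, contrary to biorthogonality. The upper bound is the Markov property. A zero of $\Wr[\varphi_n,\varphi_{n+1}]$ would give a combination of $\varphi_n$ and $\varphi_{n+1}$ with a multiple zero and at least $n$ sign changes, hence with at least $n+2$ zeros.
\end{proof}

\begin{prop}\label{prop:Darboux}
Let $(\varphi_j)$ be a normalized oscillatory system. Then every $\varphi_j$ is positive near $b$. Moreover, let $S=\{0\}$ or $S=\{n,n+1\}$, and let $W$ and $L$ be defined as in \eqref{eq:Wid} from $v=(\varphi_j)_{j\in S}$. Then $W>0$, and $(L\varphi_j)_{j\notin S}$, renumbered in increasing order, is a normalized oscillatory system.
\end{prop}

\begin{proof}
The dual sequence will be $(\chi_j/W)_{j\notin S}$, where
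\[
\chi_j(x)=\int_a^xH_x(y)\psi_j(y)\,dy .
\]

\emph{Biorthogonality.} Let $i,j\notin S$ and $F=\varphi_i$. By \eqref{eq:osc}, the function $I_{ij}(x)=\int_a^xF_x(y)\psi_j(y)\,dy$ satisfies
\begin{equation}\label{eq:Iij}
I_{ij}'=\varphi_i\psi_j+(L\varphi_i)\,\chi_j/W .
\end{equation}
We claim that $I_{ij}$ tends to $0$ at $a$ and $b$ if $L\varphi_i$ has finitely many zeros. Choose $x_0$ to the left of all zeros of $L\varphi_i$ and of $v_1$. For $y<x\le x_0$ we have $H_x(y)\neq0$; when $S$ is a pair, this is because $v_2/v_1$ is strictly monotonic there. By \eqref{eq:osc}, $F_x(y)$ is monotonic in $x\in[y,x_0]$, so
\[
|F_x(y)|\le|\varphi_i(y)|+|F_{x_0}(y)| .
\]
The right side times $|\psi_j|$ is integrable, which proves the claim at $a$. At $b$ we argue in the same way with $I_{ij}(x)=-\int_x^bF_x(y)\psi_j(y)\,dy$.

If $\chi_j$ also has finitely many zeros, the last term of \eqref{eq:Iij} has constant sign near each endpoint. It is then integrable, with integral $-\int_a^b\varphi_i\psi_j$. So it remains to prove the Markov properties and the statements on signs.

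\emph{The case $S=\{0\}$.} By \eqref{eq:Wid}, $(L\varphi_j)$ is a normalized Markov sequence. Here $\chi_j=\int_a^x\varphi_0\psi_j$. A nontrivial combination of $\chi_1,\dots,\chi_m$ tends to $0$ at both endpoints, and its derivative has at most $m$ zeros. So it has at most $m-1$ zeros with multiplicity. Hence $\Wr[\chi_1,\dots,\chi_m]$ does not vanish, and this case is complete.

\emph{Signs.} Still with $S=\{0\}$, the function $L\varphi_j=\varphi_0(\varphi_j/\varphi_0)'$ has exactly $j-1$ zeros, and they lie between those of $\varphi_j$. By induction on $j$, over all normalized systems, it is positive near $b$. So $\varphi_j/\varphi_0$ increases after its last zero, and $\varphi_j>0$ near $b$. Next, $\Wr[\varphi_n,\varphi_{n+1}]$ has no zeros, so the $n$ zeros of $\varphi_n$ lie between those of $\varphi_{n+1}$. Evaluating at the last zero of $\varphi_{n+1}$ shows that this Wronskian is positive.

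\emph{The case $S=\{n,n+1\}$.} By \eqref{eq:Wid}, an initial Wronskian of $(L\varphi_j)$, multiplied by $W$, is either an initial Wronskian of $(\varphi_j)$ or equals
\[
\Wr[\varphi_0,\dots,\varphi_{m-1},\varphi_n,\varphi_{n+1}],\qquad m\le n.
\]
Applying the case $S=\{0\}$ a total of $m$ times turns the latter into a positive multiple of the Wronskian of two consecutive members of a normalized oscillatory system. So $(L\varphi_j)$ is a normalized Markov sequence.

We prove that $(\chi_j)$ is Markov by induction on $n$. Write $[\,\cdot\,,\cdot\,]$ for the $2\times2$ determinant and put $J_j=\int_a^xv\psi_j$. Then $\chi_j=[v,J_j]$ and $\chi_j'=[v',J_j]$.

If $n=0$, we integrate \eqref{eq:Iij} for $S=\{0\}$ and $i=1$, and obtain
\[
\chi_j=-\varphi_0\int_a^x\Bigl(\frac{\varphi_1}{\varphi_0}\Bigr)'(y)\Bigl(\int_a^y\varphi_0\psi_j\Bigr)dy .
\]
Up to a common nonvanishing factor, these are the dual functions produced by applying the case $S=\{0\}$ twice. So they form a Markov sequence.

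If $n\ge1$, apply the case $S=\{0\}$ with $\varphi$ and $\psi$ interchanged. It shows that
\[
\hat\varphi_j=\int_a^x\psi_0\varphi_j,\qquad\hat\psi_j=(\psi_j/\psi_0)'\qquad(j\ge1)
\]
are an oscillatory system and its dual, and that $\hat\varphi_i\psi_j/\psi_0\to0$ at $a$. The pair $(\hat\varphi_n,\hat\varphi_{n+1})$ equals $J_0$, and it occupies the positions $n-1,n$ of this system. By Lemma~\ref{lem:Sturm}, $\chi_0=[J_0',J_0]/\psi_0$ has no zeros. Integration by parts gives $\int_a^xJ_0\hat\psi_j=J_0\psi_j/\psi_0-J_j$. The functions attached to the new pair are therefore $\hat\chi_j=-[J_0,J_j]$, and they form a Markov sequence by the induction hypothesis. Finally,
\[
\Wr[\chi_0,\chi_j]=[v,J_0][v',J_j]-[v',J_0][v,J_j]=[v,v'][J_0,J_j]=-W\hat\chi_j .
\]
By \eqref{eq:Wid}, $(\chi_j)$ is Markov.
\end{proof}

\begin{cor}\label{cor:reduce}
For a normalized oscillatory system, $\varphi_\lambda$ is a positive smooth function times the Wronskian $\tilde\varphi_\mu$ of another normalized oscillatory system. Here $\tilde\varphi_\mu=1$ if $r=0$.
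\end{cor}

\begin{proof}
If $\lambda_i=\lambda_{i+1}$, apply Proposition~\ref{prop:Darboux} and \eqref{eq:Wid} with $S=\{k_i,k_i+1\}$. This deletes the two equal parts and leaves the others unchanged. If $\lambda_1=0$, the choice $S=\{0\}$ deletes that part. Repeat until only $\mu$ is left.
\end{proof}

We shall use Fekete's lemma \cite{Pinkus} in the following form. Suppose that, for each $m\le\ell$, all minors of a matrix formed from its first $m$ rows and $m$ consecutive columns are positive. Then all minors of order $\ell$ in the first $\ell$ rows are positive.

\begin{proof}[Proof of \eqref{eq:range}]
We may assume that the system is normalized. By Corollary~\ref{cor:reduce}, it is enough to prove the inequalities for $\lambda=\mu$ and $r\ge1$. The upper bound is Corollary~\ref{cor:upper}. For the lower bound, apply Theorem~\ref{thm:Rolle} with $p=r-1$, $f_j=\varphi_{k_j}$ and $f=\varphi_{k_r}$. Here $z=k_r=\mu_r+r-1$ by Lemma~\ref{lem:Sturm}, and $d=\sum_{j<r}\mu_j$.

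We turn to the parity. If $K$ consists of consecutive integers then $r\le1$, so $\varphi_\lambda>0$ near $b$ by Corollary~\ref{cor:reduce} and Proposition~\ref{prop:Darboux}. Fekete's lemma, applied to the matrix $(\varphi_j^{(i)}(x))_{i<\ell,\,j\le k_\ell}$, extends this to every $K$. The same result for the normalized system $(-1)^j\varphi_j(-x)$ shows that $\varphi_\lambda$ has sign $(-1)^{|\lambda|}$ near $a$. Hence $N(\varphi_\lambda)\equiv|\lambda|\pmod2$.
\end{proof}

\subsection{Systems with a prescribed number of zeros}
Fix $\lambda$ and an integer $N\ge0$ satisfying \eqref{eq:range}. Let $l_1<l_2<\cdots$ be the non-negative integers outside $K$. For a finite set $L$ of non-negative integers, put
\[
n_t(L)=\#\{l\in L:l<t\},\qquad \sgn_K(L)=(-1)^{\#\{(l,k)\in L\times K\,:\,l<k\}} .
\]

\begin{lem}\label{lem:sets}
There are $w\ge\lambda_\ell$ and subsets $L_0,\dots,L_w$ of $\{l_1,\dots,l_w\}$, with $\#L_i=i$, such that
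\begin{enumerate}
\item[i)] $n_t(L_i)-n_t(L_{i-1})\in\{0,1\}$ for all $t$ and $i$;
\item[ii)] the sequence $\sgn_K(L_i)$ has exactly $N$ sign changes.
\end{enumerate}
\end{lem}

\begin{proof}
Put $d=\sum_{j<r}\mu_j$ and write $N=|\mu|-2m$, so that $0\le m\le d$ and $2m\le|\mu|$. We first build a word that contains each letter $j\in\{1,\dots,r\}$ exactly $\mu_j$ times. For $r\le1$ there is only one such word.

Let $r\ge2$. For $c=1,\dots,\mu_{r-1}$ in turn, write in decreasing order the letters $j<r$ with $\mu_j\ge c$. These $d$ letters determine $d+1$ gaps, counting the two ends. Put a letter $r$ in the gap before each letter $r-1$, and one in the last gap. This uses $\mu_{r-1}+1\le\mu_r$ letters. Put the remaining letters $r$ into empty gaps, one in each, and append any surplus at the end.

Adjacent letters are different among the first $\min(|\mu|,2d+1)$ letters. For $2\le j\le r$, a letter $j$ occurs before the first letter $j-1$, between any two of them, and after the last one. Hence, if $\nu_j$ counts the letters $j$ in an initial segment and $\nu_0=\mu_0=0$, then
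\begin{equation}\label{eq:nu}
0\le\nu_j-\nu_{j-1}\le\mu_j-\mu_{j-1}\qquad(1\le j\le r).
\end{equation}

Read the word in steps. Each of the first $m$ steps reads two letters, and each later step reads one. Add empty steps at the end until the number $w$ of steps is at least $\lambda_\ell$. At each step every $\nu_j$ grows by $0$ or $1$. After $i$ steps put $\nu_{r+1}=i$, and let $\mu_{r+1}=w$. Then \eqref{eq:nu} also holds for $j=r+1$, since $i-\nu_r$ is nondecreasing.

Let $L_i$ contain, for each $j\le r+1$, the $\nu_j-\nu_{j-1}$ smallest elements of $\{l_c:\mu_{j-1}<c\le\mu_j\}$. For $\mu_{j-1}\le c\le\mu_j$,
\[
\#\bigl(L_i\cap\{l_1,\dots,l_c\}\bigr)=\min(\nu_{j-1}+c-\mu_{j-1},\,\nu_j),
\]
which gives i). The number of $k\in K$ above $l_c$ is $\#\{j:\lambda_j\ge c\}$, which is congruent to $\#\{j\le r:\mu_j\ge c\}$ modulo $2$. So $\sgn_K(L_i)=(-1)^{\nu_1+\dots+\nu_r}$. This sign changes exactly at the $N$ steps that read one letter.
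\end{proof}

The next lemma converts these signs into minors. It uses a determinant formula of Christoffel type, as in \cite{KS}. The way positivity passes from columns to rows is analogous to the twist map of Bloch and Karp \cite{BK}.

\begin{lem}\label{lem:matrix}
Let $n=w+\ell$. There are matrices $X$ and $Y$, with rows $0,\dots,n-1$ and columns $1,\dots,n$, such that
\begin{enumerate}
\item[i)] $XY^T$ is the identity;
\item[ii)] for every $m$, all minors of order $m$ in the first $m$ rows of $X$ and of $Y$ are positive;
\item[iii)] the minors $\Delta_i$ of $X$ with rows $K$ and columns $i+1,\dots,i+\ell$ are nonzero, and the sequence $\Delta_0,\dots,\Delta_w$ has exactly $N$ sign changes.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $\{0,\dots,n-1\}=K\cup\{l_1,\dots,l_w\}$. For each $t=1,\dots,n-1$, choose strictly increasing sequences $(x_{t,s})_{s=1}^n$ and $(y_{t,s})_{s=1}^n$ as follows. The first begins with $n_t(K)$ negative numbers, followed by the steps $i\in\{1,\dots,w\}$ at which $n_t(L_i)$ grows. The second begins with the other steps. For small $\varepsilon>0$ put
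\[
A_{l,s}=\varepsilon^{\sum_{t>l}x_{t,s}},\qquad B_{l,s}=(-1)^{s-1}\varepsilon^{\sum_{t\le l}y_{t,s}} .
\]
Let $A_L$ and $B_L$ be the minors with rows $L$ and the first $i=\#L$ columns. As $\varepsilon\to0$, the increasing bijection from rows to columns gives the only dominant term of $A_L$. The decreasing bijection does so for $B_L$. Thus both minors are positive, and
\begin{equation}\label{eq:asym}
A_L\sim\varepsilon^{\sum_t\sum_{s\le n_t(L)}x_{t,s}},\qquad B_L\sim\varepsilon^{\sum_t\sum_{s\le i-n_t(L)}y_{t,s}} .
\end{equation}

The leading minors $D_i=\sum_{\#L=i}A_LB_L$ of $B^TA$ are positive, with $D_0=1$. So, by adding earlier columns to later ones, we can turn the columns of $A$ and $B$ into vectors $\xi_s$ and $\eta_s$ with $\xi_s\cdot\eta_{s'}=\delta_{ss'}D_s/D_{s-1}$. The matrices
\[
X_{l,s}=(-1)^{l+s-1}\xi_s(l),\qquad Y_{l,s}=(-1)^{l+s-1}\frac{D_{s-1}}{D_s}\,\eta_s(l)
\]
then satisfy i).

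Let $K'$ be any set of $m$ rows, with partition $\lambda'$. Form the matrix whose columns are the first $i$ columns of $B$ and the coordinate vectors indexed by $K'$. Multiply its transpose by the first $i+m$ columns of $A$, and take the determinant. Replacing these columns of $A$ by the $\xi_s$ shows that the result is $D_i\det(\xi_{i+s}(k))_{k\in K',\,s\le m}$. Comparing with the Cauchy--Binet expansion, we get
\begin{equation}\label{eq:CB}
\det(X_{k,i+s})_{k\in K',\,s\le m}=\frac{(-1)^{|\lambda'|}}{D_i}\sum_{\#L=i,\ L\cap K'=\emptyset}\sgn_{K'}(L)\,A_{L\cup K'}B_L .
\end{equation}
For $K'=\{0,\dots,m-1\}$ all the terms are positive, and Fekete's lemma gives ii) for $X$. Interchanging $A$ and $B$ gives ii) for $Y$.

Now take $K'=K$. By \eqref{eq:asym}, the exponent of $\varepsilon$ in the term indexed by $L$ is a constant plus one contribution for each $t$. This contribution is the sum of the first $n_t(L)$ steps at which $n_t$ grows and of the first $i-n_t(L)$ other steps. It is a sum of $i$ distinct positive integers. So it is at least $i(i+1)/2$, with equality exactly when $n_t(L)=n_t(L_i)$. Hence $L=L_i$ gives the only dominant term of \eqref{eq:CB}. For small $\varepsilon$ the sign of $\Delta_i$ is therefore $(-1)^{|\lambda|}\sgn_K(L_i)$, which proves iii).
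\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
On $(a,b)=(0,n+1)$ consider the functions
\[
g_s(x)=(2T/\pi)^{1/4}e^{-T(x-s)^2},\qquad s=1,\dots,n.
\]
Their Gram matrix $\Gamma$ tends to the identity as $T\to\infty$. Put
\[
\varphi_l=\sum_sX_{l,s}g_s,\qquad\psi_l=\sum_s(Y\Gamma^{-1})_{l,s}g_s .
\]
These sequences are biorthogonal. For every $S\subset\{1,\dots,n\}$, the Wronskian of the $g_s$ with $s\in S$ is
\[
g_S=\prod_{s\in S}g_s\prod_{s,s'\in S,\ s<s'}2T(s'-s)>0 .
\]
By Lemma~\ref{lem:matrix} ii) and the Cauchy--Binet formula, both sequences are Markov for large $T$.

The same formula gives $\varphi_\lambda=\sum_{\#S=\ell}X_{K,S}\,g_S$, where $X_{K,S}$ is the minor with rows $K$ and columns $S$. For $x\in[0,n+1]$, the sum $\sum_{s\in S}(x-s)^2$ is minimized by one of the sets $S_i=\{i+1,\dots,i+\ell\}$. The minimizer is unique except at the points $x_i=i+\ell/2$, $1\le i\le w$, where exactly $S_{i-1}$ and $S_i$ tie. So for large $T$ there are no zeros outside fixed small neighbourhoods of the $x_i$. In such a neighbourhood, with $\theta=2T\ell(x-x_i)$,
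\[
\frac{\varphi_\lambda}{g_{S_{i-1}}+g_{S_i}}=\frac{\Delta_{i-1}+\Delta_ie^\theta}{1+e^\theta}+o(1).
\]
The error and its derivative in $\theta$ tend to zero uniformly. There is thus one simple zero if $\Delta_{i-1}\Delta_i<0$, and none otherwise. By Lemma~\ref{lem:matrix} iii), the total is $N$.
\end{proof}

\section{Zeros of Wronskians of arbitrary orthogonal polynomials}\label{sec:OP}

In this section the $P_n$ are monic and satisfy
\begin{equation}\label{eq:rec}
P_{n+1}=(x-\beta_n)P_n-\gamma_nP_{n-1},\qquad P_0=1,\quad P_{-1}=0 .
\end{equation}
By Favard's theorem, they are orthogonal with respect to a positive measure of infinite support exactly when all $\beta_n$ are real and all $\gamma_n>0$.

\begin{lem}\label{lem:weight}
Under the hypotheses of Theorem~\ref{thm:OP} i), the polynomials $P_0,\dots,P_n$ form an oscillatory system on $(a,b)$ for every $n$.
\end{lem}

\begin{proof}
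Consider the vectors of moments of orders $0,\dots,2n$ of the smooth positive weights on $(a,b)$. They form a convex cone whose closure contains $(1,x,\dots,x^{2n})$ for all $x\in(a,b)$. A nonzero linear form that is non-negative on this cone is thus given by a nonzero polynomial that is non-negative on $(a,b)$. Such a polynomial has positive integral against our measure. So the moment vector of the measure is interior to the closure of the cone, and hence lies in the cone. If $w$ is a weight with these moments, we take $\psi_j=wP_j$.
\end{proof}

To disprove the conjecture as it is stated in \cite{GG}, we need sequences that are non-degenerate. They are provided by the next two lemmas.

\begin{lem}\label{lem:generic}
For every $\lambda$, all complex zeros of $P_\lambda$ are simple when the coefficients in \eqref{eq:rec} lie outside a proper algebraic set.
\end{lem}

\begin{proof}
We prove a stronger statement. For a finite set $E$ of negative integers, take the Wronskian of the functions $x^e$, $e\in E$, and $P_k$, $k\in K$. Let $Q_{E,K}$ be this Wronskian multiplied by the power of $x$ that makes its degree $|\lambda|$. Expansion in monomials shows that $Q_{E,K}$ is a polynomial with a constant nonzero leading coefficient, and that $Q_{E,K}(0)$ is a nonzero constant times $P_\lambda(0)$. A common shift of the $\beta_n$ translates $P_\lambda$, so generically $Q_{E,K}(0)\ne0$.

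We show by induction on $\max K$ that the zeros of $Q_{E,K}$ are generically simple, the case $K=\emptyset$ being trivial. By considering the discriminant, it suffices to find one choice of coefficients with simple zeros.

For $n\ge1$ we have $P_n=(x-\beta_0)S_n-\gamma_1T_n$. Here $S_n$ and $T_n$ satisfy the recurrence \eqref{eq:rec} for $n\ge2$, with
\[
S_1=1,\quad S_2=x-\beta_1,\qquad T_1=0,\quad T_2=1 .
\]
They do not involve $\beta_0$ or $\gamma_1$. The sequence $(S_{n+1})$ is the sequence $(P_n)$ for the shifted coefficients, and we write $\hat Q$ for its polynomials $Q$. Set $\beta_0=\gamma_1=0$ and divide all the functions by $x$. We find
\[
Q_{E,K}=\begin{cases}\hat Q_{(E\cup\{0\})-1,\,(K\setminus\{0\})-1}&\text{if }0\in K,\\ x^\ell\,\hat Q_{E-1,\,K-1}&\text{if }0\notin K.\end{cases}
\]
The induction hypothesis finishes the proof unless $0\notin K$ and $\ell\ge2$.

In that case, the $\ell$-fold zero at the origin splits into simple zeros for small $\gamma_1\neq0$, provided that $\partial P_\lambda(0)/\partial\gamma_1\neq0$ at $\beta_0=\gamma_1=0$. This derivative is a nonzero constant times
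\[
\det\bigl(T_k(0),S_k(0),S_k'(0),\dots,S_k^{(\ell-2)}(0)\bigr)_{k\in K},
\]
so we must check that the determinant is not identically zero. For $n\ge k_2$ set $\gamma_n=0$, with $\beta_n=0$ if $n\in K$ and $\beta_n=1$ otherwise. Then, for $j\ge2$, the pair $(T_{k_j},S_{k_j})$ is $(T_{k_2},S_{k_2})$ times a polynomial of order exactly $j-2$ at $0$. The determinant is block triangular, and is a nonzero constant times the value at $0$ of
\[
S_{k_2}^{\ell-2}\,\bigl(T_{k_1}S_{k_2}-S_{k_1}T_{k_2}\bigr).
\]
If $\gamma_2,\dots,\gamma_{k_2-1}$ are nonzero, then $S_{k_2}$ and $T_{k_2}$ are coprime. Since $\deg S_{k_1}<\deg S_{k_2}$, the displayed polynomial is not zero. A common shift of $\beta_1,\dots,\beta_{k_2-1}$ makes it nonzero at the origin.
\end{proof}

\begin{lem}\label{lem:dense}
Among the positive continuous weights on a compact interval, those for which all $P_\lambda$ have only simple zeros are dense in the uniform norm. For these weights the sequence $(P_n)$ is non-degenerate.
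\end{lem}

\begin{proof}
The map from a weight to its first $2n$ moments is the restriction of a linear surjection to an open set, so it is open. These moments correspond homeomorphically to the total mass together with $\beta_0,\dots,\beta_{n-1},\gamma_1,\dots,\gamma_{n-1}$. By Lemma~\ref{lem:generic}, each $P_\lambda$ therefore has simple zeros for a dense open set of weights. Baire's theorem gives the first claim.

Suppose that the Wronskians indexed by $K$ and $K\cup\{m\}$ have a common simple zero $t$. The orders at $t$ that occur in the two spans are then $\{0,\dots,\ell-2,\ell\}$ and $\{0,\dots,\ell-1,\ell+1\}$. This is impossible, since the first span is contained in the second. Next, write $W_K$ for the Wronskian indexed by $K$. By \eqref{eq:Wid},
\[
\Wr[W_{K\cup\{m\}},W_{K\cup\{n\}}]=\pm W_KW_{K\cup\{m,n\}} .
\]
So a common zero of $W_{K\cup\{m\}}$ and $W_{K\cup\{n\}}$ would give a common zero of the kind just excluded.
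\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:OP}]
Part i) follows from Lemma~\ref{lem:weight} and Theorem~\ref{thm:main}. For $r\le1$ the zeros are simple by Corollary~\ref{cor:reduce} and Lemma~\ref{lem:Sturm}.

For part ii), it suffices to find coefficients with $\gamma_n>0$ for which $P_\lambda$ has at least $\alt(\lambda)+2$ sign changes. Indeed, this is an open condition on finitely many moments. By Gauss quadrature, these moments belong to a measure with finite support. Take a compact interval that contains this support and the sign changes in its interior. Approximate the measure weakly by positive continuous weights on that interval, and apply Lemma~\ref{lem:dense}.

Let $p=\mu_{r-1}$ and $c_i=\#\{j:\lambda_j\ge i\}$. Then $\alt(\lambda)$ is the number of $i\ge1$ with $c_i$ odd. The $k_j$ with $\lambda_j=p$ form a run $n,\dots,n+m-1$ of odd length $m$. The number $c_{p+1}$ is odd, and $c_p=c_{p+1}+m$ is even. As before, let $l_1<l_2<\cdots$ be the non-negative integers outside $K$, so that $l_p=n-1$ and $l_{p+1}=n+m$. For a large $Z$ put
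\[
z_k=0\quad(k\in K),\qquad z_{l_i}=Z^{4i},\qquad \pi_k=\prod_{l<k}(x-z_l),\qquad\theta=Z^{-2m}.
\]

Take a positive measure on $m+2$ distinct points close to $z_{n-1},\dots,z_{n+m}$, which is itself close to $\delta_0+\theta\delta_{z_{n+m}}$. Let $R_0,\dots,R_{m+1}$ be its monic orthogonal polynomials, and let $R_{m+2}$ be the monic polynomial vanishing on its support. Use their recurrence coefficients as $\beta_{n-1},\dots,\beta_{n+m}$ and $\gamma_n,\dots,\gamma_{n+m}$. Set all other $\beta_l=z_l$, and let all other $\gamma_l>0$ tend to $0$. Then $P_{n-1+i}\to\pi_{n-1}R_i$ for $0\le i\le m+2$.

Now let the points and the measure tend to their limits. Then $P_k\to\pi_k$ for $k\le n-1$ and for $k\ge n+m+1$. In the Wronskian, $R_1,\dots,R_m$ may be replaced by the polynomials $x^i-m_i$, $1\le i\le m$, where the $m_i$ are the normalized moments of the measure. The result is an affine function of these moments. It follows that $P_\lambda$ can be made arbitrarily close to
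\[
(W_0+\theta W_1)/(1+\theta),
\]
where $W_0$ and $W_1$ are the following Wronskians of $\ell$ polynomials. If $\lambda_j\ne p$, the $j$-th polynomial in both is $\pi_{k_j}=x^{j-1}\prod_{i\le\lambda_j}(x-Z^{4i})$. If $\lambda_j=p$, it is
\[
x^{j}\prod_{i<p}(x-Z^{4i})\ \text{ in }W_0,\qquad x^{j-1}(x-Z^{4p+4})\prod_{i<p}(x-Z^{4i})\ \text{ in }W_1 .
\]
Let $\Pi_0$ and $\Pi_1$ be the products of the respective $\ell$ polynomials.

We evaluate at $x=Z^e$, for odd $e$ with $1\le e\le4\lambda_\ell+1$, and let $Z\to\infty$. If one of our polynomials $f$ has $\nu$ zeros below $x$, then $x^if^{(i)}(x)/f(x)\to\nu(\nu-1)\cdots(\nu-i+1)$. Hence, for $\iota=0,1$,
\[
W_\iota(x)=x^{-\ell(\ell-1)/2}\,\Pi_\iota(x)\Bigl(\prod_{j<j'}(\nu_{j'}-\nu_j)+o(1)\Bigr),
\]
where $\nu_j$ is this count for the $j$-th polynomial. The $\nu_j$ are strictly increasing for $W_1$ when $e\le4p+1$, and for $W_0$ when $e\ge4p+3$. Moreover,
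\[
\frac{\Pi_0(x)}{\theta\,\Pi_1(x)}=\Bigl(\frac{Z^2x}{x-Z^{4p+4}}\Bigr)^m
\]
tends to $0$ in the first range, and its absolute value tends to infinity in the second. So $W_0+\theta W_1$ has the sign of $\Pi_1$ for $e\le4p+1$, and the sign of $\Pi_0$ for $e\ge4p+3$.

For $i\ne p,p+1$, this gives a sign change between $e=4i-1$ and $e=4i+1$ whenever $c_i$ is odd. There are $\alt(\lambda)-1$ such values of $i$. For $i=p$ and $i=p+1$ there is also a sign change, because the relevant product vanishes at $Z^{4i}$ to the odd order $c_{p+1}$. Finally, there is one between $e=4p+1$ and $e=4p+3$, where $\Pi_0/\Pi_1<0$ because $m$ is odd. The total is $\alt(\lambda)+2$.
\end{proof}

\begin{remark}
The alternating sum can be too small or too large. If $(\beta_0,\beta_1,\beta_2)=(0,5,-1)$ and $\gamma_1=1$, then
\[
\Wr[P_1,P_3]=2x^3-4x^2+1 .
\]
Its signs alternate at $-1,0,1,2$, so it has three real zeros, while $\alt(\lambda)=1$. If $(\beta_0,\dots,\beta_4)=(0,-1,1,-\frac72,2)$ and $(\gamma_1,\gamma_2,\gamma_3)=(1,20,22)$, then
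\[
\Wr[P_1,P_3,P_5]=\Wr\bigl[x,\;x^3+1,\;x^5+\tfrac32x^4-10x^2\bigr]=16x^6+9x^5-18x^2+20 .
\]
This is positive on $\Rset$, since $6|x|^5\le5x^6+1$ and $3x^2\le x^6+2$, while $\alt(\lambda)=2$. So for an individual measure the condition of Krein and Adler is not necessary for the absence of real zeros.
\end{remark}

Theorem~\ref{thm:main} is sharp in the class of all oscillatory systems, but the systems that we built to prove this need not be orthogonal. For $r\ge2$, we have not determined in general which values in \eqref{eq:range} are attained by orthogonal polynomials, or by systems with $\psi_n=\varphi_n$.

\end{document}
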